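\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{titlesec}
\titlelabel{\thetitle.\quad}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{W_0^{1,p}(\Omega)}
\newcommand{\intO}{\int_\Omega}
\newcommand{\E}{\mathcal{E}}

\title{A short proof of the improved Friedrichs inequality\\ for a subhomogeneous embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace*{-5ex}
\begin{abstract}
We give a short direct proof of the inequality of Bobkov and Kolonitskii which bounds the deficit $\|\nabla u\|_p^p-\lambda_1\|u\|_q^p$, $u\in W_0^{1,p}(\Omega)$, from below by a distance between $u$ and the line of minimizers, $\Omega$ being a bounded $C^{1,\alpha}$-domain.
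The proof combines the Picone identity with a single weighted Poincar\'e inequality, which we prove in full.
It works for all $p\geqslant 2$ and $1<q\leqslant p$, and so removes the restriction $q\geqslant 2$.
We also determine exactly which projections onto the line of minimizers can be used in this inequality.

\smallskip
\noindent{\bf Keywords}: $p$-Laplacian; improved Friedrichs inequality; Picone identity; weighted Poincar\'e inequality.

\smallskip
\noindent{\bf MSC2010}: 35J92, 35P30, 35A23.
\end{abstract}

\begin{quote}
\tableofcontents
\end{quote}

\section{Introduction}\label{sec:intro}

Let $p\geqslant 2$ and $1<q\leqslant p$, and let $\Omega\subset\mathbb{R}^N$ satisfy the following assumption:
\begin{enumerate}[label={($\mathcal{A}$)}]
\item\label{A} $\Omega$ is a bounded connected open set, which is of class $C^{1,\alpha}$ for some $\alpha\in(0,1)$ if $N\geqslant 2$.
\end{enumerate}
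Writing $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, consider
\[
\lambda_1=\min\left\{\|\nabla u\|_p^p:~u\in\W,~\|u\|_q=1\right\},
\]
and let $\varphi_1$ be a nonnegative minimizer. Thus $\|\varphi_1\|_q=1$ and
\begin{equation}\label{eq:weak}
\intO|\nabla\varphi_1|^{p-2}\langle\nabla\varphi_1,\nabla\xi\rangle\,dx
=\lambda_1\intO\varphi_1^{q-1}\xi\,dx
\quad\text{for all}~\xi\in\W.
\end{equation}
We need the following standard properties of $\varphi_1$:
\begin{equation}\label{eq:reg}
\varphi_1\in C^1(\overline{\Omega}),\qquad
\varphi_1>0~\text{in}~\Omega,\qquad
\varphi_1=0~\text{and}~\nabla\varphi_1\neq0~\text{on}~\partial\Omega.
\end{equation}
Indeed, $\varphi_1$ is bounded \cite{otani}, so that $-\Delta_p\varphi_1$ is bounded and nonnegative.
Then \eqref{eq:reg} follows from the regularity up to the boundary \cite{Lieberman}, the strong maximum principle \cite{vazquez}, and the boundary point lemma in $C^{1,\alpha}$-domains \cite{MS}.
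(For $N=1$, it is enough to note that $|\varphi_1'|^{p-2}\varphi_1'$ is continuous and decreasing.)

By the definition of $\lambda_1$, we have the \textit{Friedrichs inequality}
\[
\delta[u]:=\|\nabla u\|_p^p-\lambda_1\|u\|_q^p\geqslant0,\quad u\in\W,
\]
and $\delta$ vanishes on $\mathbb{R}\varphi_1$.
For $p=q>2$, \textsc{Fleckinger-Pell\'e} \& \textsc{Tak\'a\v{c}} \cite{FT} estimated $\delta[u]$ from below by a distance between $u$ and $\mathbb{R}\varphi_1$, under an additional hypothesis on $\Omega$ which holds if $\partial\Omega$ is connected.
\textsc{Bobkov} \& \textsc{Kolonitskii} \cite{BK} obtained such an estimate for $p\geqslant q\geqslant2$, $p>2$, assuming only \ref{A}.
To state it, we put
\[
u^\parallel=\intO\varphi_1^{q-1}u\,dx,\qquad
u^\perp=u-u^\parallel\varphi_1,\qquad
\|u\|_{\varphi_1}^2=\intO|\nabla\varphi_1|^{p-2}|\nabla u|^2\,dx.
\]
The purpose of this note is to give a simple proof of their result, in the following wider range of exponents.

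\begin{theorem}\label{thm:main}
Let $p\geqslant2$, $1<q\leqslant p$, and let \ref{A} hold.
Then there is $C=C(p,q,\Omega)>0$ such that every $u\in\W$ satisfies
\begin{equation}\label{eq:main}
\intO|\nabla u|^p\,dx-\lambda_1\left(\intO|u|^q\,dx\right)^{\frac pq}
\geqslant
C\left(|u^\parallel|^{p-2}\intO|\nabla\varphi_1|^{p-2}|\nabla u^\perp|^2\,dx+\intO|\nabla u^\perp|^p\,dx\right).
\end{equation}
\end{theorem}

For $q\geqslant2$ and $p>2$, this is \cite[Theorem~1.1]{BK}.\footnote{Statements of \cite{BK} are numbered as in the arXiv version. There $\varphi_1$ is not normalized and $u^\parallel$ is divided by $\|\varphi_1\|_q^q$, which leaves the right-hand side of \eqref{eq:main} unchanged.}
The case $1<q<2$ was anticipated in \cite[Remark~3.3]{BK} and left open there.

The proof in \cite{BK}, like that in \cite{FT}, treats separately the functions close to $\mathbb{R}\varphi_1$ and those far from it, and argues by contradiction in each case.
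Close to $\mathbb{R}\varphi_1$, it requires the nondegeneracy of the linearized problem, embedding theorems for the completion of $\W$ in the norm $\|\cdot\|_{\varphi_1}$ (based on \cite{BL,DS,takac}), and a delicate passage to the limit in the second variation.
None of this is needed below.
Let $V(a)=|a|^{(p-2)/2}a$ and $v=u/\varphi_1$.
The right-hand side of \eqref{eq:main} is comparable to the square of the $L^2$-distance between $V(\nabla u)$ and $V(u^\parallel\nabla\varphi_1)$, and we insert $V(v\nabla\varphi_1)$ between them.
The first of the two resulting distances is controlled by the Picone identity.
The second one is controlled by a \textit{linear} weighted Poincar\'e inequality applied to $V(v)$ (Proposition~\ref{prop:poincare}).
Both terms in \eqref{eq:main} are obtained at once, and the cases $p=q$ and $p>q$ need not be distinguished.
Besides \eqref{eq:weak} and \eqref{eq:reg}, we use only textbook facts on unweighted Sobolev spaces.

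Several of the ingredients are known.
The Picone identity and its remainder come from \cite{AH,PTT,FS}.
For $p=q$ and \textit{convex} $\Omega$, \textsc{Yessirkegenov} \& \textsc{Zhangirbayev} \cite{YZ1,YZ2} combined them with the Poincar\'e inequality for log-concave weights. In \cite{YZ2} they bound $\delta[u]$ from below by an explicit multiple of $\inf_t\|\nabla(u-t\varphi_1)\|_p^p$, which corresponds to the last term in \eqref{eq:main}.
We refer to \cite{YZ2} also for the case $p<2$, and to \cite{roy} for radial weights in a ball.
Again for $p=q$ and convex $\Omega$, \textsc{Chen} \& \textsc{Hauer} \cite[Theorems~1.7 and~1.8]{CH} passed from the quadratic part of the Picone remainder to the form $\E$ used below, and proved a Poincar\'e inequality for $\E$ in order to estimate the fundamental gap.
Their proof joins an estimate of the inverse weight with an $L^1$-Poincar\'e inequality, as does ours, but it relies on the log-concavity of $\varphi_1$ and yields explicit constants.
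The integrability of the inverse weight (Lemma~\ref{lem:inverse}) is a special case of a theorem of \textsc{Damascelli} \& \textsc{Sciunzi} \cite{DS}.
We derive it in a few lines from the classical difference quotient estimate for $V(\nabla\varphi_1)$, cf.\ \cite{BI}, and the chain rule, in the spirit of \cite{lou}.
Testing \eqref{eq:weak} with a square is a device from \cite{takac}, see also \cite{YZ2}.
What we add is the sign-changing multiplier in the proof of Proposition~\ref{prop:poincare}, which handles the boundary and the critical set of $\varphi_1$ simultaneously and without convexity, and the reduction of the whole of \eqref{eq:main} to that proposition.

\subsection{Generalization}

The functional $u\mapsto u^\parallel$ can be replaced by many others, and the admissible ones have a simple description.

\begin{theorem}\label{thm:gen}
Under the assumptions of Theorem~\ref{thm:main}, let $l$ be a bounded linear functional on $\W$ with $l[\varphi_1]=1$, and put $Pu=u-l[u]\varphi_1$.
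The inequality
\begin{equation}\label{eq:gen}
\delta[u]\geqslant C\left(\big|l[u]\big|^{p-2}\|Pu\|_{\varphi_1}^2+\|\nabla Pu\|_p^p\right),\quad u\in\W,
\end{equation}
holds with some $C>0$ if and only if there is $L>0$ such that
\begin{equation}\label{eq:l}
\big|l[z]\big|\leqslant L\|z\|_{\varphi_1}\quad\text{for all}~z\in\W.
\end{equation}
\end{theorem}

The condition \eqref{eq:l} is automatic for $p=2$, and it holds for the $L^2$-projection used in \cite{FT}, see Remark~\ref{rem:L2}.
In \cite[Theorem~1.3]{BK}, the inequality \eqref{eq:gen} is stated without \eqref{eq:l}.
Remark~\ref{rem:counter} shows that this condition has to be added when $p>2$.

\smallskip
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim} and~\ref{sec:proof}, and Theorem~\ref{thm:gen} in Section~\ref{sec:gen}.

\section{Preliminaries}\label{sec:prelim}

From now on, the assumptions of Theorem~\ref{thm:main} are in force.
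The letter $C$ stands for positive constants which may change from line to line and never depend on the functions $u$, $w$, $z$ being estimated.
We write $A\asymp B$ if $C^{-1}B\leqslant A\leqslant CB$.

\subsection{Elementary inequalities}

For $a,b$ both in $\mathbb{R}^N$ or both in $\mathbb{R}$, let
\[
V(a)=|a|^{\frac{p-2}{2}}a,\qquad
R(a,b)=|a+b|^p-|a|^p-p|a|^{p-2}\langle a,b\rangle.
\]
The map $V$ is a bijection of class $C^1$, and $V(ta)=V(t)V(a)$ for $t\in\mathbb{R}$.
The following estimates are well known, see, e.g., \cite{DE}.

\begin{lemma}\label{lem:V}
We have $R(a,b)\asymp|V(a+b)-V(a)|^2\asymp|a|^{p-2}|b|^2+|b|^p$.
\end{lemma}
\begin{proof}
The Hessian of $|a|^p$ and the Jacobian matrix of $V(a)$ are symmetric, with all eigenvalues comparable to $|a|^{p-2}$ and $|a|^{(p-2)/2}$, respectively. By Taylor's formula,
\[
R(a,b)\asymp|b|^2\int_0^1|a+sb|^{p-2}(1-s)\,ds,\qquad
|V(a+b)-V(a)|^2\asymp|b|^2\left(\int_0^1|a+sb|^{\frac{p-2}{2}}\,ds\right)^2.
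\]
Both factors multiplying $|b|^2$ are continuous, $(p-2)$-homogeneous, and positive for $(a,b)\neq(0,0)$.
Hence they are comparable to $|a|^{p-2}+|b|^{p-2}$.
\end{proof}

\subsection{Weighted Poincar\'e inequality}

Put $X=|\nabla\varphi_1|^{p-2}\nabla\varphi_1$ and $f=\lambda_1\varphi_1^{q-1}$.
Then $-\operatorname{div}X=f$ weakly in $\Omega$, and $f$ is a positive function of class $C^1(\Omega)$.

\begin{lemma}\label{lem:inverse}
We have $|\nabla\varphi_1|^{2-p}\in L^1_{\mathrm{loc}}(\Omega)$.
\end{lemma}
\begin{proof}
Let $Y=V(\nabla\varphi_1)$.
Then $Y$ is bounded and $X=F(Y)$, where $F(y)=|y|^{(p-2)/p}y$ is of class $C^1$.
Denote by $D_h$ the difference quotient with step $h$ in a coordinate direction. We have
\[
|D_hX|\leqslant C|D_hY|
\quad\text{and}\quad
|D_hY|^2\leqslant C\langle D_hX,\nabla D_h\varphi_1\rangle.
\]
The second bound follows from Lemma~\ref{lem:V} and the identity
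\[
R(a,b)+R(a+b,-b)=p\left\langle|a+b|^{p-2}(a+b)-|a|^{p-2}a,\,b\right\rangle.
\]
Fix $\eta\in C_0^\infty(\Omega)$.
For small $h$, the functions $D_hf$ and $D_h\varphi_1$ are bounded on the support of $\eta$ uniformly in $h$.
Testing $-\operatorname{div}D_hX=D_hf$ with $\eta^2D_h\varphi_1$, we get
\[
\|\eta D_hY\|_2^2
\leqslant C\intO\left(\eta^2D_hf-2\eta\langle D_hX,\nabla\eta\rangle\right)D_h\varphi_1\,dx
\leqslant C+C\|\eta D_hY\|_2,
\]
with $C$ independent of $h$.
Therefore $Y\in W^{1,2}_{\mathrm{loc}}(\Omega;\mathbb{R}^N)$, and the chain rule gives
\[
0<f=-\operatorname{div}F(Y)\leqslant C|Y|^{\frac{p-2}{p}}|\nabla Y|=C|\nabla\varphi_1|^{\frac{p-2}{2}}|\nabla Y|
\quad\text{a.e.\ in}~\Omega.
\]
Thus $|\nabla\varphi_1|^{2-p}\leqslant Cf^{-2}|\nabla Y|^2\in L^1_{\mathrm{loc}}(\Omega)$.
\end{proof}

\begin{proposition}\label{prop:poincare}
For every $w\in C^1(\overline{\Omega})$ there is $c\in\mathbb{R}$ such that
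\[
\|w-c\|_2^2\leqslant C\,\E[w],
\quad\text{where}\quad
\E[w]=\intO\varphi_1^2\,|\nabla\varphi_1|^{p-2}|\nabla w|^2\,dx.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:reg}, the critical set $Z=\{x\in\overline{\Omega}:\nabla\varphi_1(x)=0\}$ is a compact subset of $\Omega$.
Fix $k>0$ such that $k\varphi_1>1$ on $Z$.
Testing \eqref{eq:weak} with $\varphi_1(1-k\varphi_1)w^2$, we obtain
\begin{equation}\label{eq:H}
\intO Hw^2\,dx=-2\intO\varphi_1(1-k\varphi_1)\,w\,\langle X,\nabla w\rangle\,dx
\leqslant C\|w\|_2\,\E[w]^{\frac12},
\end{equation}
where we used the boundedness of $\varphi_1$ and $\nabla\varphi_1$, and
\[
H=(1-2k\varphi_1)|\nabla\varphi_1|^p+\lambda_1\varphi_1^q\,(k\varphi_1-1).
\]
The function $H$ is continuous in $\overline{\Omega}$.
It is positive on $\partial\Omega$, where only the first summand is present, and on $Z$, where only the second one is.
Hence, for a small $\varepsilon>0$, the set $K=\{H\leqslant\varepsilon\}$ is a compact subset of $\Omega\setminus Z$.
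Since $\varepsilon\leqslant H+C\chi_K$, we infer from \eqref{eq:H} that
\begin{equation}\label{eq:K}
\|w\|_2\leqslant C\,\E[w]^{\frac12}+C\|w\|_{L^2(K)}
\quad\text{for all}~w\in C^1(\overline{\Omega}).
\end{equation}

Cover $K$ by finitely many balls $B_j\Subset\Omega\setminus Z$.
As $\Omega$ is connected, there is a smooth connected open set $G\Subset\Omega$ containing all of them.
Subtracting a constant from $w$, we may assume that $\int_Gw\,dx=0$.
The usual Poincar\'e inequalities in $L^2(B_j)$ and in $L^1(G)$ then give
\[
\|w\|_{L^2(B_j)}
\leqslant C\|\nabla w\|_{L^2(B_j)}+C\|w\|_{L^1(G)}
\leqslant C\|\nabla w\|_{L^2(B_j)}+C\|\nabla w\|_{L^1(G)}.
\]
The weight in $\E$ is bounded away from zero on $B_j$, so $\|\nabla w\|_{L^2(B_j)}^2\leqslant C\,\E[w]$.
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:inverse}, also
\[
\|\nabla w\|_{L^1(G)}^2\leqslant\E[w]\int_G\varphi_1^{-2}|\nabla\varphi_1|^{2-p}\,dx\leqslant C\,\E[w].
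\]
Thus $\|w\|_{L^2(K)}^2\leqslant C\,\E[w]$, and \eqref{eq:K} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both sides of \eqref{eq:main} are continuous in $\W$, so we may take $u\in C_0^\infty(\Omega)$.
Then $v=u/\varphi_1$ is a $C^1$-function with compact support in $\Omega$, and
\[
\nabla u=a+b,\quad\text{where}\quad a=v\nabla\varphi_1,\quad b=\varphi_1\nabla v.
\]
Apply Jensen's inequality for the probability measure $\varphi_1^q\,dx$, and then \eqref{eq:weak} with $\xi=\varphi_1|v|^p$:
\[
\lambda_1\|u\|_q^p
=\lambda_1\left(\intO|v|^q\varphi_1^q\,dx\right)^{\frac pq}
\leqslant\lambda_1\intO|v|^p\varphi_1^q\,dx
=\intO\left(|a|^p+p|a|^{p-2}\langle a,b\rangle\right)dx.
\]
In other words, $\intO R(a,b)\,dx\leqslant\delta[u]$.
By Lemma~\ref{lem:V}, this has two consequences:
\begin{equation}\label{eq:picone}
\|V(\nabla u)-V(v\nabla\varphi_1)\|_2^2\leqslant C\delta[u]
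\quad\text{and}\quad
\E[V(v)]=\frac{p^2}{4}\intO|a|^{p-2}|b|^2\,dx\leqslant C\delta[u].
\end{equation}
Proposition~\ref{prop:poincare} with $w=V(v)$ now provides a constant, which we write as $V(m)$, such that
\[
\|V(v)-V(m)\|_2^2\leqslant C\delta[u].
\]
Here $m$ can be replaced by $u^\parallel=\intO v\,\varphi_1^q\,dx$.
Indeed, the function $\Psi(t)=|m|^{p-2}t^2+|t|^p$ is convex, and so Lemma~\ref{lem:V} and Jensen's inequality yield
\[
|V(u^\parallel)-V(m)|^2
\leqslant C\Psi(u^\parallel-m)
\leqslant C\intO\Psi(v-m)\,\varphi_1^q\,dx
\leqslant C\|V(v)-V(m)\|_2^2.
\]
Consequently, $\|V(v)-V(u^\parallel)\|_2^2\leqslant C\delta[u]$.
Since $V(v\nabla\varphi_1)-V(u^\parallel\nabla\varphi_1)=(V(v)-V(u^\parallel))V(\nabla\varphi_1)$ and $\nabla\varphi_1$ is bounded, the first estimate in \eqref{eq:picone} and the triangle inequality give
\begin{equation}\label{eq:final}
\|V(\nabla u)-V(u^\parallel\nabla\varphi_1)\|_2^2\leqslant C\delta[u].
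\end{equation}
By Lemma~\ref{lem:V}, applied to the vectors $u^\parallel\nabla\varphi_1$ and $\nabla u^\perp$, this is \eqref{eq:main}.
\qed

\section{Generalization. Proof of Theorem \ref{thm:gen}}\label{sec:gen}

Assume \eqref{eq:l}, and let $u\in\W$.
Since $l[u]-u^\parallel=l[u^\perp]$, Lemma~\ref{lem:V} and Theorem~\ref{thm:main} imply that
\begin{align*}
|V(l[u])-V(u^\parallel)|^2
&\leqslant C\left(|u^\parallel|^{p-2}\big|l[u^\perp]\big|^2+\big|l[u^\perp]\big|^p\right)\\
&\leqslant C\left(|u^\parallel|^{p-2}\|u^\perp\|_{\varphi_1}^2+\|\nabla u^\perp\|_p^p\right)\leqslant C\delta[u].
\end{align*}
Hence \eqref{eq:final}, which is equivalent to \eqref{eq:main}, remains true with $l[u]$ in place of $u^\parallel$.
By Lemma~\ref{lem:V}, this is \eqref{eq:gen}.

Conversely, assume \eqref{eq:gen}.
We may suppose that $p>2$, as \eqref{eq:l} is trivial for $p=2$.
Let $z\in\W$, $t>0$, and $u=\varphi_1+tz$.
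By H\"older's inequality and convexity,
\[
\|u\|_q^p\geqslant|u^\parallel|^p=|1+tz^\parallel|^p\geqslant1+ptz^\parallel.
\]
By \eqref{eq:weak}, $\lambda_1(1+ptz^\parallel)=\intO\left(|\nabla\varphi_1|^p+pt\langle X,\nabla z\rangle\right)dx$.
Therefore
\[
\delta[u]\leqslant\intO R(\nabla\varphi_1,t\nabla z)\,dx
\leqslant C\left(t^2\|z\|_{\varphi_1}^2+t^p\|\nabla z\|_p^p\right).
\]
On the other hand, $Pu=tPz$, so \eqref{eq:gen} gives $\delta[u]\geqslant C\,t^2\big|1+t\,l[z]\big|^{p-2}\|Pz\|_{\varphi_1}^2$.
Dividing by $t^2$ and letting $t\to0$, we find that $\|Pz\|_{\varphi_1}\leqslant C\|z\|_{\varphi_1}$.
Since $l[z]\varphi_1=z-Pz$ and $\|\varphi_1\|_{\varphi_1}>0$, we arrive at \eqref{eq:l}.
\qed

\begin{remark}\label{rem:L2}
Testing \eqref{eq:weak} with $z^2/\varphi_1$, where $z\in C_0^\infty(\Omega)$, we get
\[
\intO\left(|\nabla\varphi_1|^p+\lambda_1\varphi_1^q\right)\frac{z^2}{\varphi_1^2}\,dx
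=2\intO\frac{z}{\varphi_1}\langle X,\nabla z\rangle\,dx
\leqslant C\|z/\varphi_1\|_2\,\|z\|_{\varphi_1}.
\]
By \eqref{eq:reg}, the expression in parentheses is bounded away from zero.
Hence $\|z\|_2\leqslant C\|z\|_{\varphi_1}$, and this extends to $\W$ by density.
So \eqref{eq:l} holds whenever $l[z]=\intO\psi z\,dx$ with $\psi\in L^2(\Omega)$.
For $p=q$ and $\psi=\varphi_1/\|\varphi_1\|_2^2$, we recover the inequality of \cite{FT} under the sole assumption \ref{A}, that is, \cite[Theorem~1.2]{BK}.
\end{remark}

\begin{remark}\label{rem:counter}
For every $p>2$, some bounded functional with $l[\varphi_1]=1$ violates \eqref{eq:l}, and hence \eqref{eq:gen}.
Otherwise, since such functionals span the dual of $\W$, the uniform boundedness principle would give $\|\nabla z\|_p\leqslant C\|z\|_{\varphi_1}\leqslant C\|\nabla z\|_2$ for all $z\in\W$, which is false.
If $p>N\geqslant2$, an explicit example is $l[z]=z(x_0)/\varphi_1(x_0)$ with $x_0\in\Omega$, because a point has zero $2$-capacity.
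In \cite{BK}, the condition \eqref{eq:l} is used implicitly when \cite[Lemma~4.2]{BK} is applied with the norm $\|\cdot\|_{\varphi_1}$.
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem{AH}
W.~Allegretto, Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{BK}
V.~Bobkov, S.~Kolonitskii, Improved Friedrichs inequality for a subhomogeneous embedding, J. Math. Anal. Appl. 527 (2023), 127383; arXiv:2210.14111.

\bibitem{BI}
B.~Bojarski, T.~Iwaniec, $p$-harmonic equation and quasiregular mappings, Banach Center Publ. 19 (1987), 25--38.

\bibitem{BL}
L.~Brasco, E.~Lindgren, Uniqueness of extremals for some sharp Poincar\'e--Sobolev constants, Trans. Amer. Math. Soc. 376 (2023), 3541--3584.

\bibitem{CH}
R.~Chen, D.~Hauer, Fundamental gaps for the Dirichlet $p$-Laplacian on convex domains, arXiv:2608.13443 (2026).

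\bibitem{DS}
L.~Damascelli, B.~Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, J. Differential Equations 206 (2004), 483--515.

\bibitem{DE}
L.~Diening, F.~Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, Forum Math. 20 (2008), 523--556.

\bibitem{FT}
J.~Fleckinger-Pell\'e, P.~Tak\'a\v{c}, An improved Poincar\'e inequality and the $p$-Laplacian at resonance for $p>2$, Adv. Differential Equations 7 (2002), 951--971.

\bibitem{FS}
R.~L.~Frank, R.~Seiringer, Non-linear ground state representations and sharp Hardy inequalities, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{Lieberman}
G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{lou}
H.~Lou, On singular sets of local solutions to $p$-Laplace equations, Chinese Ann. Math. Ser. B 29 (2008), 521--530.

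\bibitem{MS}
H.~Mikayelyan, H.~Shahgholian, Hopf's lemma for a class of singular/degenerate PDE-s, Ann. Acad. Sci. Fenn. Math. 40 (2015), 475--484.

\bibitem{otani}
M.~\^Otani, Existence and nonexistence of nontrivial solutions of some nonlinear degenerate elliptic equations, J. Funct. Anal. 76 (1988), 140--159.

\bibitem{PTT}
Y.~Pinchover, A.~Tertikas, K.~Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 357--368.

\bibitem{roy}
S.~Roy, Quantitative stability for weighted Hardy-type inequalities, arXiv:2611.36937 (2026).

\bibitem{takac}
P.~Tak\'a\v{c}, On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue, Indiana Univ. Math. J. 51 (2002), 187--237.

\bibitem{vazquez}
J.~L.~V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.

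\bibitem{YZ1}
N.~Yessirkegenov, A.~Zhangirbayev, Stability of the $L^p$-Poincar\'e inequality for the Lebesgue measure and Gaussian probability measure with explicit geometric dependence and applications to spectral gaps, arXiv:2602.05968 (2026).

\bibitem{YZ2}
N.~Yessirkegenov, A.~Zhangirbayev, Explicit sharp gradient stability of the $L^p$-Poincar\'e inequality and fundamental gaps for the Dirichlet $p$-Laplacian operator, arXiv:2610.27281 (2026).

\end{thebibliography}

\end{document}
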